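\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{coro}[Theorem]{Corollary}
\newtheorem{claim}[Theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\begin{center}
{\Large\bfseries Vanishing and Covering on the Hypercube $mB^n$\\[3pt] in Every Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $mB^n=\{0,1,\ldots,m\}^n$. Consider the real polynomials that vanish with multiplicity at least $k$ at the nonzero points of $mB^n$ and with multiplicity exactly $l<k$ at the origin. Their least degree was previously determined for $n\ge k-1$. Our main result is a lower bound valid in every dimension, obtained from a Hermite--Pad\'e problem. For each value of $k-l$ the bound is attained once $l$ is large. It is attained for every $l$ when $k-l\le\binom{n+1}{2}+2$, and for Boolean cubes of dimension at least three this range cannot be enlarged. We also show that the number of hyperplanes needed to cover the nonzero points $k$ times while avoiding the origin has order $m(n+k\log n)$, uniformly in all parameters.

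\vskip 6pt
\noindent\textbf{Mathematics Subject Classification (2020):} 05B40 (primary); 05D40, 41A21 (secondary)\\[5pt]
\textbf{Keywords:} Hyperplane coverings with multiplicity; polynomial method; multiplicity of polynomial zeros; Hermite--Pad\'e approximation; Nikishin systems
\end{abstract}

\section{Introduction}
The polynomial method explains why a grid becomes much harder to cover with hyperplanes when one of its points has to be spared. Let $m,n,k$ be positive integers, and write $mB^n=\{0,1,\ldots,m\}^n$ and $B^n=\{0,1\}^n$. Denote by $f(mB^n,k)$ the least size of a multiset of hyperplanes in $\R^n$ that avoid $\bm0$ and cover every other point of $mB^n$ at least $k$ times. For $0\le l\le k-1$, denote by $\delta(m,n,k,l)$ the least degree of a real polynomial with multiplicity at least $k$ on $mB^n\setminus\{\bm0\}$ and multiplicity exactly $l$ at $\bm0$. Multiplying the equations of the hyperplanes gives $f(mB^n,k)\ge\delta(m,n,k,0)$. The starting point is the following result \cite{AF}.

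\begin{Theorem}[Alon and F\"uredi, 1993]\label{AF}
We have $f(mB^n,1)=\delta(m,n,1,0)=mn$.
\end{Theorem}

Ball and Serra \cite{BS} proved $\delta(m,n,k,0)\ge mn+m(k-1)$. Clifton and Huang \cite{CH} showed that
\[
k\sum_{i=1}^n\frac1i\le f(B^n,k)\le n+\binom k2,
\]
and conjectured that the upper bound is exact when $n$ is large in terms of $k$. See \cite{DDLY} for refinements of their lower bound and \cite{BBDB} for planar grids. Sauermann and Wigderson \cite{SW} determined $\delta(1,n,k,l)$ for $n\ge2k-3$. Their theorem was extended in \cite{HWW} to all $m$ and to a larger range of $n$. Throughout the paper we put
\[
D=mn+(m+1)(k-1).
\]

\begin{Theorem}[Huang, Wang and Wang, 2026]\label{HWW}
Let $k\ge2$. Then $\delta(m,n,k,k-1)=D$. If $0\le l\le k-2$ and $n\ge k-1$, then $\delta(m,n,k,l)=D-1$.
\end{Theorem}

Menezes \cite{Men} then solved the Boolean problem over every field, again for $n\ge k-1$. He observed that cancellations arise in smaller dimensions, and left that range open.

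We give bounds for both $f$ and $\delta$ with no hypothesis relating $n$ to $k$. For an integer $s$, set
\[
\Lambda_s=\{(e,\bm j)\in\mathbb Z_{\ge0}\times\{0,\ldots,m\}^n:\ (m+1)e+|\bm j|<s\},
\qquad h(s)=|\Lambda_s|,
\]
where $|\bm j|=j_1+\cdots+j_n$. The function $h$ is strictly increasing for $s\ge0$, and
\[
h(0)=0,\quad h(1)=1,\quad h(2)=n+1,\quad
h(3)=\begin{cases}\binom{n+1}2+2,&m=1,\\[2pt] \binom{n+2}2,&m\ge2.\end{cases}
\]
For $r\ge0$, define
\[
\sigma(r)=\max\{s\ge0:\ h(s)\le r\}.
\]
Since $h(s+1)\ge\binom ns$, we have $\sigma(r)\le s$ whenever $r<\binom ns$. Thus $\sigma(r)$ stays bounded when $r$ is polynomial in $n$.

\begin{Theorem}\label{main-1}
There is an absolute constant $C$ such that, for all $m,k\ge1$ and $n\ge2$,
\[
\max\Bigl\{D-\sigma(k-1),\ \tfrac1{16}(m+1)k\ln n\Bigr\}\le f(mB^n,k)\le mn+Cmk\ln n .
\]
In particular, $f(mB^n,k)=\Theta\bigl(m(n+k\ln n)\bigr)$ with absolute implied constants.
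\end{Theorem}

For comparison, the upper bound in \cite{HWW} has order $mk\sqrt n$ for $n\le k^2$ and equals $mn+m\binom k2$ for larger $n$. Theorem \ref{main-1} does not settle the conjecture of Clifton and Huang. It does show that the conjectured equality fails unless $n$ is at least exponential in $k$.

Our main result removes the hypothesis $n\ge k-1$ from Theorem \ref{HWW}.

\begin{Theorem}\label{main-2}
Let $m,n,k\ge1$ and $0\le l\le k-1$, and put $s=\sigma(k-1-l)$. Then
\begin{equation}\label{bound}
\delta(m,n,k,l)\ge mn+(m+1)(k-1)-s .
\end{equation}
Equality holds in each of the following cases:
\begin{itemize}
\item[\textup{(i)}] $k-l\le h(3)$;
\item[\textup{(ii)}] $l\ge\binom{h(s)}2$, and in particular if $l\ge\binom{k-l-1}2$.
\end{itemize}
\end{Theorem}

By (ii), the term $\sigma(k-1-l)$ cannot be decreased for any value of $(m,n,k-l)$. By (i), the minimum degree is now known for all $l$ as soon as $n\ge\sqrt{2k}$.

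\begin{coro}\label{coro}
We have
\[
\delta(m,n,k,l)=\begin{cases}
D,&k-l=1,\\
D-1,&2\le k-l\le n+1,\\
D-2,&n+2\le k-l\le h(3).
\end{cases}
\]
Moreover, $\delta(m,n,k,l)\le D-2$ whenever $k-l\ge n+2$. Hence the bound $\delta(m,n,k,l)\ge D-1$ holds if and only if $n\ge k-l-1$.
\end{coro}

One would like \eqref{bound} to be an equality for all parameters. This is false. For Boolean cubes it fails at the first value beyond the range (i), and the gap can grow linearly in $k$.

\begin{prop}\label{limits}
Let $m=1$ and $l=0$.
\begin{itemize}
\item[\textup{(a)}] If $n\ge3$ and $k=h(3)+1$, then $\delta(1,n,k,0)=D-2$, while \eqref{bound} gives $D-3$.
\item[\textup{(b)}] For $k\ge2$ we have $\delta(1,3,k,0)=\lceil9k/5\rceil$, while \eqref{bound} gives $2k-\lfloor(k-1)/4\rfloor$.
\end{itemize}
\end{prop}

We do not determine $\delta$ in general when both (i) and (ii) fail.

The paper is arranged as follows. Section \ref{Sec2} proves Theorem \ref{main-1}. Section \ref{Sec3} turns the degree problem into a single linear relation, and deduces Theorem \ref{main-2} from the nonvanishing of a determinant (Lemma \ref{det}). Section \ref{Sec4} reduces that lemma to a statement in one variable (Lemma \ref{normal}), which is proved in Section \ref{Sec5} by Nikishin's zero-counting method. Section \ref{Sec6} and Appendix \ref{App} prove the two parts of Proposition \ref{limits}.

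\section{Covering Bounds and Random Constructions}\label{Sec2}
The upper bound uses random families of sets that isolate an element of each small set. Such families go back to Koml\'os and Greenberg \cite{KG}.

\begin{prop}\label{upper}
For $n\ge2$ we have $f(mB^n,k)\le mn+O(mk\ln n)$.
\end{prop}
\begin{proof}
Put $K=\min\{k,n\}$ and $a_0=\lfloor\log_2K\rfloor+1$. For each $a=1,\ldots,a_0$, choose $\lceil48(k+2^a\ln n)\rceil$ independent random sets $S\subseteq\{1,\ldots,n\}$, each containing every element independently with probability $2^{-a}$. Since $\sum_a2^a\le4K$, the total number of sets is $O(k\ln n)$.

Fix a set $T$ with $2^{a-1}\le|T|<2^a$. A set $S$ chosen at stage $a$ satisfies $|S\cap T|=1$ with probability
\[
|T|\,2^{-a}(1-2^{-a})^{|T|-1}\ge\frac1{2\mathrm e}>\frac16 .
\]
The number of such $S$ is binomial with mean $\mu\ge8(k+2^a\ln n)$. By Chernoff's bound, it is less than $k$ with probability at most $\exp(-\mu/8)\le\exp(-k)\,n^{-2^a}$. There are at most $n^{2^a}$ sets $T$ for each $a$, and $a_0\exp(-k)<1$. So we can fix an outcome in which every nonempty $T$ with $|T|\le K$ meets at least $k$ of the chosen sets in exactly one element.

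For $b=1,\ldots,m$, take the hyperplanes $x_i=b$ for all $i$, and $\sum_{i\in S}x_i=b$ for all nonempty chosen sets $S$. They avoid $\bm0$. Consider a nonzero grid point with support $T$. If $|T|\ge k$, it lies on at least $k$ hyperplanes of the first kind. Otherwise $|T|\le K$, and each $S$ with $|S\cap T|=1$ supplies a hyperplane of the second kind through it.
\end{proof}

For the lower bound we need the following form of Erd\H os's Littlewood--Offord estimate \cite{Erd}.

\begin{Lemma}\label{LO}
Let $a_1,\ldots,a_j$ be nonzero reals, and let $u_1,\ldots,u_j$ be independent and uniform on $\{0,\ldots,m\}$. For every $b\in\R$,
\[
\Pr[a_1u_1+\cdots+a_ju_j=b]\le\frac3{(m+1)\sqrt j}.
\]
\end{Lemma}
\begin{proof}
Put $\mu=m+1$. The case $j=1$ is clear, so let $j\ge2$. Replacing $u_i$ by $m-u_i$ where necessary, we may assume that all $a_i$ are positive. The solutions then form an antichain in $\{0,\ldots,m\}^j$. By the theorem of de Bruijn, Tengbergen and Kruyswijk \cite{BTK}, an antichain in a product of chains is no larger than the largest level. By Fourier inversion, the probability is therefore at most $\int_{-1/2}^{1/2}|\chi(\theta)|^j\,d\theta$, where
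\[
\chi(\theta)=\frac{\sin\pi\mu\theta}{\mu\sin\pi\theta}=\prod_{i\ge1}\frac{1-\mu^2\theta^2/i^2}{1-\theta^2/i^2}.
\]
For $|\theta|\le1/\mu$, every factor lies in $[0,1]$ and the first is at most $\exp(-\frac34\mu^2\theta^2)$. For $1/\mu\le|\theta|\le1/2$, we have $|\chi(\theta)|\le(2\mu|\theta|)^{-1}$. The integral is thus at most
\[
\frac{\sqrt{4\pi/3}}{\mu\sqrt j}+\frac{2^{1-j}}{\mu(j-1)}\le\frac3{\mu\sqrt j}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-1}]
The upper bound is Proposition \ref{upper}, and the first lower bound is Theorem \ref{main-2} with $l=0$. For the second we adapt the weights used by Clifton and Huang \cite{CH} for $m=1$.

Given $p\in(0,1]$, declare each coordinate active independently with probability $p$. Let $X_p$ be the random point whose active coordinates are independent and uniform on $\{0,\ldots,m\}$ and whose other coordinates are zero. Define the weight of a set $A$ by $\nu(A)=\int_0^1\Pr[X_p\in A]\,dp/p$. Then
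\[
\nu(mB^n\setminus\{\bm0\})\ge\frac12\int_0^1\frac{1-(1-p)^n}p\,dp=\frac12\sum_{i=1}^n\frac1i\ge\frac{\ln n}2 .
\]
Let $H$ be a hyperplane avoiding $\bm0$ whose equation involves exactly $d$ variables. The point $X_p$ can lie on $H$ only if at least one of these variables is active. Hence Lemma \ref{LO} gives
\[
\nu(H)\le\sum_{j=1}^d\frac3{(m+1)\sqrt j}\int_0^1\binom djp^{j-1}(1-p)^{d-j}\,dp
=\frac3{m+1}\sum_{j=1}^dj^{-3/2}\le\frac8{m+1}.
\]
Summing over an optimal cover, we obtain $8f(mB^n,k)/(m+1)\ge\frac k2\ln n$. The last assertion follows because $f(mB^n,k)\ge mn$ by Theorem \ref{AF}.
\end{proof}

\section{Local Expansions and Degree Bounds}\label{Sec3}
Put $r=k-1-l$ and $g(x)=x(x-1)\cdots(x-m)$. For $a\in\{0,\ldots,m\}$, let $\xi_a(t)$ be the power series determined by
\[
g(\xi_a(t))=t,\qquad\xi_a(0)=a .
\]
We abbreviate $\xi=\xi_0=\sum_{d\ge1}\gamma_dt^d$. For $F\in\R[[y_1,\ldots,y_n]]$, write $[F]_d$ for the homogeneous component of degree $d$, which is zero if $d<0$. The \emph{order} of $F$ is the least $d$ with $[F]_d\ne0$.

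Fix $s\ge0$. For $d\ge0$, let $w_d(\bm y)$ be the column vector of the coefficients of $t^d$ in the $h(s)$ series
\begin{equation}\label{series}
t^e\,\xi(y_1t)^{j_1}\cdots\xi(y_nt)^{j_n},\qquad(e,\bm j)\in\Lambda_s .
\end{equation}
Its entry in position $(e,\bm j)$ is a homogeneous polynomial in $\bm y$ of degree $d-e$, or is zero.

\begin{Lemma}\label{criterion}
We have $\delta(m,n,k,l)\le D-s$ if and only if there is a power series $F$ of order $l$ such that
\begin{equation}\label{relation}
\sum_{d=0}^r[F]_{k-1-d}\;w_d=0 .
\end{equation}
\end{Lemma}

The proof expands polynomials in powers of the $g(x_i)$, an idea also used in \cite{SW,HWW,Men}. When $m=1$ and $F$ is a monomial, the polynomial it constructs is, up to sign, one of the Catalan truncations of Menezes \cite{Men}.

\begin{proof}
Define polynomials $\pi_0,\ldots,\pi_m$ by
\[
\frac{g(x)-g(u)}{x-u}=\sum_{j=0}^m\pi_j(x)u^j,
\]
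so that $\pi_j$ is monic of degree $m-j$. Put $\pi_{\bm j}(\bm x)=\prod_i\pi_{j_i}(x_i)$. Each monomial is the leading term of exactly one product $\pi_{\bm j}(\bm x)\prod_ig(x_i)^{\alpha_i}$. Hence every polynomial $P$ has a unique expansion
\begin{equation}\label{expansion}
P=\sum_{\bm j\in\{0,\ldots,m\}^n}\pi_{\bm j}(\bm x)\,C_{\bm j}\bigl(g(x_1),\ldots,g(x_n)\bigr)
\end{equation}
with polynomials $C_{\bm j}$, and
\[
\deg P=\max_{\bm j}\{mn-|\bm j|+(m+1)\deg C_{\bm j}\}.
\]
It follows that $\deg P\le D-s$ if and only if every $C_{\bm j}$ satisfies
\begin{equation}\label{degree}
[C_{\bm j}]_{k-1-e}=0\quad\text{for all integers $e$ with }(m+1)e+|\bm j|<s .
\end{equation}

For $\bm a\in mB^n$, put $\bm\xi_{\bm a}=(\xi_{a_1}(y_1),\ldots,\xi_{a_n}(y_n))$ and $J_{\bm a}=\prod_ig'(\xi_{a_i}(y_i))$. The series $J_{\bm a}$ is invertible, and $\bm y\mapsto\bm\xi_{\bm a}$ is a formal change of coordinates at $\bm a$. So the order of
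\[
F_{\bm a}=P(\bm\xi_{\bm a})/J_{\bm a}
\]
equals the multiplicity of $P$ at $\bm a$. By the definition of the $\pi_j$, the sum $\sum_{\bm j}\pi_{\bm j}(\bm\xi_{\bm a})\,\bm\xi_{\bm b}^{\bm j}$ equals $J_{\bm a}$ if $\bm a=\bm b$ and is zero otherwise. Thus the square matrices $(\pi_{\bm j}(\bm\xi_{\bm a})/J_{\bm a})_{\bm a,\bm j}$ and $(\bm\xi_{\bm b}^{\bm j})_{\bm j,\bm b}$ are inverse to each other. Substituting $\bm x=\bm\xi_{\bm a}$ in \eqref{expansion}, we get
\begin{equation}\label{inversion}
F_{\bm a}=\sum_{\bm j}\frac{\pi_{\bm j}(\bm\xi_{\bm a})}{J_{\bm a}}\,C_{\bm j}(\bm y),
\qquad
C_{\bm j}(\bm y)=\sum_{\bm a}F_{\bm a}\,\bm\xi_{\bm a}^{\bm j}.
\end{equation}
Note also that, for $F$ of order $l$, the entry $(e,\bm j)$ of the left side of \eqref{relation} is $[F\bm\xi_{\bm0}^{\bm j}]_{k-1-e}$.

Suppose that $P$ has the prescribed multiplicities and $\deg P\le D-s$. Then $F=F_{\bm0}$ has order $l$, and every other $F_{\bm a}$ has order at least $k$. By \eqref{inversion}, $C_{\bm j}$ agrees with $F\bm\xi_{\bm0}^{\bm j}$ in degrees below $k$. So \eqref{degree} gives \eqref{relation}.

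Conversely, let $F$ have order $l$ and satisfy \eqref{relation}. Let $C_{\bm j}$ be the part of $F\bm\xi_{\bm0}^{\bm j}$ of degree below $k$, and define $P$ by \eqref{expansion}. Then \eqref{degree} holds for $e\ge0$ by \eqref{relation}, and for $e<0$ by the truncation. By the first formula in \eqref{inversion}, in degrees below $k$ the series $F_{\bm0}$ agrees with $F$ and every other $F_{\bm a}$ vanishes. Hence $P$ has the prescribed multiplicities.
\end{proof}

For $s\ge1$, define the polynomial
\[
W_s(\bm y)=\det\bigl(w_0,w_1,\ldots,w_{h(s)-1}\bigr).
\]
The next lemma is proved in Sections \ref{Sec4} and \ref{Sec5}.

\begin{Lemma}\label{det}
For every $s\ge1$, the polynomial $W_s$ is nonzero. Moreover, $\gamma_d\ne0$ for every $d\ge1$.
\end{Lemma}

\begin{proof}[\bf Proof of Theorem \ref{main-2} and Corollary \ref{coro}]
\emph{The lower bound.} Suppose that $\delta(m,n,k,l)\le D-s$ for some $s\ge1$. By Lemma \ref{criterion}, there is a relation \eqref{relation} in which $w_r$ has the nonzero coefficient $[F]_l$. By Lemma \ref{det}, the vectors $w_0,\ldots,w_{h(s)-1}$ are linearly independent over $\R(\bm y)$. Therefore $r\ge h(s)$, that is, $s\le\sigma(r)$. This proves \eqref{bound}.

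\emph{Case} (i). Here $\sigma(r)\le2$, so it suffices to solve \eqref{relation} for $s\le2$ whenever $r\ge h(s)$. For $s=0$ there is no condition. For $s=1$ the only condition is $[F]_{k-1}=0$. In both cases $F=y_1^l$ is a solution.

For $s=2$ and $r\ge n+1$, the conditions are $[F]_{k-1}=0$ and $[F\,\xi(y_i)]_{k-1}=0$ for all $i$. Let $E_d$ be the $d$-th elementary symmetric polynomial, and take
\[
F=y_1^l\sum_{d=0}^n\frac{(-1)^dE_d(\bm y)}{\gamma_{r-d}} .
\]
This polynomial has order $l$ and degree $l+n\le k-2$. Furthermore,
\[
[F\,\xi(y_i)]_{k-1}=y_1^l\sum_{d=0}^n(-1)^dE_d(\bm y)\,y_i^{r-d}
=y_1^l\,y_i^{r-n}\prod_{p=1}^n(y_i-y_p)=0 .
\]
This proves (i) and all the assertions of Corollary \ref{coro}.

\emph{Case} (ii). By (i) we may assume $s=\sigma(r)\ge1$. Put $h=h(s)$, so that $h\le r$. The determinant $W_s$ is homogeneous of some degree $\omega\le\binom h2\le l$. For $0\le d<h$, let $W_{s,d}$ be the determinant obtained by replacing the column $w_d$ with $w_r$. It is homogeneous of degree $\omega+r-d>\omega$, or is zero. By Cramer's rule, $W_sw_r=\sum_{d<h}W_{s,d}w_d$. Hence
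\[
F=y_1^{l-\omega}\Bigl(W_s-\sum_{d<h}W_{s,d}\Bigr)
\]
has order $l$ and satisfies \eqref{relation}.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main-2} uses only that the roots of $g$ are real and simple and that $0$ is the smallest of them. It therefore applies to $S^n$ for any set $S\subset[0,\infty)$ of size $m+1$ that contains $0$.
\end{remark}

\section{The Taylor Determinant}\label{Sec4}
We deduce Lemma \ref{det} from the following statement about the single series $\xi$. Its proof is given in Section \ref{Sec5}.

\begin{Lemma}\label{normal}
Let $n_0\ge n_1\ge\cdots\ge n_m\ge0$ be integers. Let $A_0,\ldots,A_m$ be real polynomials, not all zero, with $\deg A_j<n_j$ \textup(so $A_j=0$ if $n_j=0$\textup). Then the series $\sum_{j=0}^mA_j(t)\xi(t)^j$ has order less than $n_0+\cdots+n_m$.
\end{Lemma}

\begin{proof}[\bf Proof of Lemma \ref{det}]
Take $n_0=d$, $n_1=1$ and all other $n_j=0$ in Lemma \ref{normal}. Then $\xi-\sum_{i<d}\gamma_it^i$ has order at most $d$, so $\gamma_d\ne0$.

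For the determinant we use induction on $n$, writing $h_n$ for $h$ in dimension $n$. For $\bm c\in\R^n$, let $V_s(\bm c)\subset\R[[t]]$ be the span of the series \eqref{series} at $\bm y=\bm c$, with $V_s(\bm c)=0$ for $s\le0$. Then $W_s(\bm c)\ne0$ if and only if $V_s(\bm c)$ maps onto $\R[[t]]/(t^{h_n(s)})$. We start at $n=0$, where the series are $1,t,\ldots,t^{h_0(s)-1}$ and the claim is clear.

Let $n\ge1$, and put $n_j=h_{n-1}(s-j)$ for $0\le j\le m$. These numbers are nonincreasing, and their sum is $N=h_n(s)$. By induction, a generic $\bm c\in\R^{n-1}$ has the property that each $V_{s-j}(\bm c)$ contains series
\[
\phi_{j,d}(t)=t^d+O(t^{d+1}),\qquad0\le d<n_j .
\]
For $\varepsilon\ne0$, the substitution $t\mapsto\varepsilon t$ carries $V_{s-j}(\bm c)$ to $V_{s-j}(\varepsilon\bm c)$. Sorting the series \eqref{series} by the value of $j_n$ gives
\[
V_s(\varepsilon\bm c,1)=\sum_{j=0}^m\xi(t)^j\,V_{s-j}(\varepsilon\bm c).
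\]
This space therefore contains the $N$ series $\varepsilon^{-d}\phi_{j,d}(\varepsilon t)\,\xi(t)^j$. As $\varepsilon\to0$, they converge coefficientwise to the series $t^d\xi(t)^j$. By Lemma \ref{normal}, the limits are linearly independent modulo $t^N$. Independence modulo $t^N$ is an open condition, so $W_s(\varepsilon\bm c,1)\ne0$ for small $\varepsilon\ne0$.
\end{proof}

\section{Nonvanishing and Nikishin's Method}\label{Sec5}
Lemma \ref{normal} is a normality statement for Hermite--Pad\'e approximation. We prove it by moving zeros from one branch cut to the next. This method is due to Nikishin \cite{Nik}; see \cite{FL} for the general theory. Our cuts are unbounded, so we give the argument in full.

The polynomial $g$ has exactly $m$ critical points $b_j\in(j-1,j)$, $1\le j\le m$, and they are simple. The critical values $v_j=g(b_j)$ are nonzero and alternate in sign. Put
\[
I_j=\{\lambda v_j:\lambda>1\},\qquad I_0=I_{m+1}=\varnothing .
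\]
The rays $I_j$ and $I_{j+1}$ have disjoint closures, and these closures avoid $0$.

The open upper half-plane $\mathbb H$ contains no critical value. Hence $\xi_0,\ldots,\xi_m$ continue analytically to $\mathbb H$ and extend continuously to $\overline{\mathbb H}$, where they list the roots of $g(u)=t$ with multiplicity. Each of them is $O(|t|^{1/(m+1)})$ as $t\to\infty$.

\begin{claim}\label{branches}
Let $t$ be real. If $t\notin I_j\cup I_{j+1}$, then $\xi_j(t)$ is real. If $t\in I_j$, then $\xi_{j-1}(t)$ and $\xi_j(t)$ are nonreal and conjugate.
\end{claim}
\begin{proof}
Put $b_0=-\infty$ and $b_{m+1}=+\infty$. The polynomial $g$ maps $[b_j,b_{j+1}]\cap\R$ monotonically onto $\R\setminus(I_j\cup I_{j+1})$. The inverse map is analytic in the interior and takes the value $j$ at $0$, so it equals $\xi_j$. This proves the first assertion. It also shows that, at $t=v_j$, the two branches equal to the double root $b_j$ are $\xi_{j-1}$ and $\xi_j$.

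Just beyond $v_j$, the two roots near $b_j$ are nonreal and conjugate. Nonreal roots are simple, so the two branches stay conjugate as long as they stay nonreal. If they first became real at some $t\in I_j$, they would meet there in a double root $b_i$, with $t=v_i$. By the previous paragraph $i=j$, which is impossible because $v_j\notin I_j$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{normal}]
Put $Z_j=n_j+\cdots+n_m$, and suppose that the series has order at least $Z_0$. Let $p$ be the largest index with $A_p\ne0$. Write $H_d$ for the complete homogeneous symmetric polynomial of degree $d$, and define
\[
R_j(t)=\sum_{i=j}^pA_i(t)\,H_{i-j}\bigl(\xi_0(t),\ldots,\xi_j(t)\bigr),\qquad0\le j\le p .
\]
Then $R_0$ is the given series, and $R_p=A_p$. Since $n_i\le n_j$ for $i\ge j$, we have
\begin{equation}\label{growth}
R_j(t)=O\bigl(|t|^{\,n_j-1/(m+1)}\bigr)\qquad(t\to\infty,\ t\in\overline{\mathbb H}).
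\end{equation}

For real $t\notin I_{j+1}$, Claim \ref{branches} shows that the multiset $\{\xi_0,\ldots,\xi_j\}$ is closed under conjugation. Thus $R_j$ is real on $\R\setminus I_{j+1}$. By Schwarz reflection, it is analytic at each point of $\R\setminus\overline{I_{j+1}}$.

For $t\in I_{j+1}$, conjugation preserves $\{\xi_0,\ldots,\xi_{j-1}\}$ and replaces $\xi_j$ by $\xi_{j+1}$. The identity $H_d(X,u)-H_d(X,v)=(u-v)H_{d-1}(X,u,v)$ then gives, for $j<p$,
\begin{equation}\label{jump}
\Imag R_j=R_{j+1}\,\Imag\xi_j\qquad\text{on }I_{j+1}.
\end{equation}

We show by induction on $j\le p$ that $R_j$ has at least $Z_j$ zeros in $\R\setminus\overline{I_{j+1}}$, counted with multiplicity. For $j=0$ this is our assumption at $t=0$. Suppose that it holds for some $j<p$, and let $Q$ be the monic polynomial of degree $Z_j$ formed from $Z_j$ of these zeros.

Assume that the real function $R_{j+1}$ has fewer than $Z_{j+1}$ zeros in $I_{j+1}$. Let $q$ be the monic polynomial with a simple root at each of its sign changes there. Then $\deg q\le Z_{j+1}-1$, and $qR_{j+1}$ does not change sign on $I_{j+1}$. The function $qR_j/Q$ is analytic in $\mathbb H$ and continuous on $\overline{\mathbb H}$. By \eqref{growth}, it is $O(|t|^{-1-1/(m+1)})$ at infinity. By Cauchy's theorem, its integral over $\R$ is zero. Taking imaginary parts and using \eqref{jump}, we obtain
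\[
\int_{I_{j+1}}q(t)R_{j+1}(t)\,\frac{\Imag\xi_j(t)}{Q(t)}\,dt=0 .
\]
Neither $\Imag\xi_j$ nor $Q$ vanishes on $I_{j+1}$. So the integrand has constant sign and only finitely many zeros, a contradiction. Hence $R_{j+1}$ has at least $Z_{j+1}$ zeros in $I_{j+1}\subset\R\setminus\overline{I_{j+2}}$, which completes the induction.

For $j=p$, we find that the nonzero polynomial $A_p$ has at least $Z_p\ge n_p$ zeros. This contradicts $\deg A_p<n_p$.
\end{proof}

\section{Dependence on the Multiplicity at the Origin}\label{Sec6}
The lower bound \eqref{bound} uses only generic values of $\bm y$. When $l=0$, the coefficient of $w_r$ in \eqref{relation} is a nonzero constant, so special values give further obstructions.

\begin{proof}[\bf Proof of Proposition \ref{limits}(a)]
Here $r=k-1=h(3)=\binom{n+1}2+2$. By Corollary \ref{coro}, it suffices to show that \eqref{relation} has no solution with $s=3$ and $F(\bm0)\ne0$. Suppose that $F$ is such a solution.

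Since $m=1$, we have $\xi(t)=\frac12(1-\sqrt{1+4t})$. Put $c_0=0$ and $\eta_i=\sqrt{1+4c_it}$. Then $V_3(\bm c)$ is spanned by $1$, $t$ and the products $\eta_i\eta_j$ with $0\le i<j\le n$. If $\phi\in V_3(\bm c)$ and $\tau$ is small, then $\phi(\tau+t)$ lies in $V_3(\bm c(\tau))$, where $c_i(\tau)=c_i/(1+4c_i\tau)$. Evaluating \eqref{relation} at $\bm c(\tau)$ gives
\[
\sum_{d=0}^r[F]_{r-d}\bigl(\bm c(\tau)\bigr)\,\frac{\phi^{(d)}(\tau)}{d!}=0 .
\]
This is a linear differential equation of order $r$, with analytic coefficients near $0$ and a nonzero constant leading coefficient. Hence every nonzero $\phi\in V_3(\bm c)$ has order less than $r$.

Now take $4c_i=i$. The $r$ spanning functions are linearly independent, because the $\eta_i\eta_j$ have distinct nonempty sets of branch points. Consider the involution
\[
\phi(t)\longmapsto(1+nt)\,\phi\Bigl(\frac{-t}{1+nt}\Bigr).
\]
It sends $1$ to $1+nt$, sends $t$ to $-t$, and sends $\eta_i\eta_j$ to $\eta_{n-i}\eta_{n-j}$. Its trace on $V_3(\bm c)$ is therefore $\lceil n/2\rceil\ge2$, and its fixed subspace has dimension at least $r/2+1$. Comparing lowest terms shows that every nonzero fixed element has even order. In a space of power series, the number of distinct orders equals the dimension. So some nonzero fixed element has order at least $r$, a contradiction.
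\end{proof}

\appendix
\section{The Three-Dimensional Boolean Cube}\label{App}
\begin{proof}[\bf Proof of Proposition \ref{limits}(b)]
For $m=1$ and $n=3$ we have $h(s)=4(s-1)$ when $s\ge2$, which gives the stated value of \eqref{bound}.

Use the homogeneous coordinates $z_0=1-x_1-x_2-x_3$ and $z_i=z_0+2x_i$ for $i=1,2,3$. The origin becomes $(1:1:1:1)$. The four vertices of odd weight become the coordinate points, which we call type I. The three vertices of weight two become the points with two coordinates $1$ and two coordinates $-1$, which we call type II. Put
\[
\Pi=\prod_{0\le i<j\le3}(z_i+z_j),\qquad\Gamma=z_0z_1z_2z_3\sum_{i=0}^3\frac1{z_i}.
\]
At the points of types I and II, the sextic $\Pi$ has multiplicities $3$ and $4$. The irreducible cubic $\Gamma$ has multiplicities $2$ and $1$. Thus $\Pi\Gamma$ has degree $9$ and multiplicity $5$ at all seven points, and it is nonzero at the origin. For $2\le k\le6$, Corollary \ref{coro} gives $\delta(1,3,k,0)=\lceil9k/5\rceil$. Multiplying by powers of $\Pi\Gamma$ gives the upper bound for all $k\ge2$.

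For the lower bound, let $P$ be a nonzero form of degree $d$ with multiplicities at least $k_1$ and $k_2$ at the points of types I and II, where $k_1,k_2\in\mathbb Z$. We prove by induction on $d$ that
\begin{equation}\label{three}
10d\ge12k_1+6k_2 .
\end{equation}
If $d\ge k_1+k_2$ and $3d\ge4k_1+k_2$, then \eqref{three} is four times the first inequality plus twice the second.

Suppose that $d<k_1+k_2$. Each plane $z_i+z_j=0$ contains two points of each type, no three of them collinear. By B\'ezout's theorem, $P$ vanishes on every smooth conic through these four points, and hence on the plane. Thus $\Pi$ divides $P$.

Suppose that $3d<4k_1+k_2$. The map $z_i=1/u_i$ sends a general line through $(1:1:-1:-1)$ in the plane $\sum_iu_i=0$ to a twisted cubic. This cubic passes through the four points of type I and one point of type II, so $P$ vanishes on it by B\'ezout's theorem. These curves are dense in the surface $\Gamma=0$. Thus $\Gamma$ divides $P$.

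Division by $\Pi$ or $\Gamma$ lowers $(d,k_1,k_2)$ by $(6,3,4)$ or $(3,2,1)$. Neither change affects $10d-12k_1-6k_2$, so \eqref{three} follows by induction. Taking $k_1=k_2=k$ gives $d\ge9k/5$.
\end{proof}

\end{document}
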